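# Loss of Coherence in Dense Dipolar Bose Stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the two signatures of supersolidity for bosonic dipoles confined to a plane and tilted by an angle $\alpha$. Both bounds depend on $\eta=1-3\sin^2\alpha+n^{-2/7}$, which is small at high density $n$ near the collapse angle, where stripes form. The ground-state condensate fraction is at most $C\eta^{1/6}$. At every temperature above $Cn\eta^{1/6}\ln(3/\eta)$, the superfluid density is exactly zero in both directions in the thermodynamic limit, and the one-body density matrix decays exponentially. At the collapse angle this gives $n_0=O(n^{-1/21})$ and $T_c/n=O(n^{-1/21}\ln n)$. Dense stripes are therefore a normal phase down to an arbitrarily small fraction of the degeneracy temperature. No assumption is made about the spatial order of the state.

---

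A supersolid combines a spontaneous density modulation with phase coherence [1]. Dipolar gases are a natural place to look for one, and supersolid stripes have recently been reported in a two-dimensional atomic gas [2]. Such experiments also involve a contact interaction and a finite thickness. Whether the bare dipolar repulsion in a strictly planar system can produce a supersolid remains under debate.

That model has a stripe phase at large density and tilt [3]. Bombin, Boronat and Mazzanti [4] simulated its ground state for $128\le nr_0^2\le512$, with $r_0$ the dipolar length, and found a nonzero condensate fraction and transverse superfluid fraction. They later reported a Berezinskii-Kosterlitz-Thouless transition at $T_c\approx(0.5\text{–}0.6)\,\hbar^2n/m$ [5]. Cinti and Boninsegni [6] found no transverse superfluidity, and attributed the signal to trial-function bias and to the short length of the simulated stripes. The disagreement thus concerns the thermodynamic limit, where little is known analytically. The universal jump [7] and the $f$-sum rule give only $T_c\le\pi\hbar^2n/2m$ [8], and the rigorous bound of Seiringer and Ueltschi [9] applies to dilute gases.

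In this Letter we prove that both $n_0$ and $T_c/n$ tend to zero deep in the stripe region. To our knowledge these are the first such bounds for this model. They include the collapse angle itself, where the potential vanishes along the stripes and only zero-point motion keeps the particles apart.

We consider bosons of mass $m$ in a periodic square box of side $L$, with dipoles in the $XZ$ plane at an angle $\alpha$ to the $Z$ axis. We measure lengths in units of $2r_0$ and set $\hbar^2/2m=k_B=1$. Then

$$H=-\sum_j\nabla_j^2+\sum_{i<j}V(\mathbf r_{ij}),\qquad V(\mathbf r)=\frac{\delta x^2+y^2}{r^5},\tag{1}$$

where $\delta=1-3\sin^2\alpha\in[0,1]$ and $V$ is summed over periodic images. Collapse occurs beyond $\delta=0$. We work at fixed chemical potential with $K=H-\mu N$, take $L$ large, and write

$$\eta=\delta+n^{-2/7}\tag{2}$$

for a mean density $n\ge1$. The letters $C$ and $c$ denote positive absolute constants.

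Our first result is that the ground state of $K$ has condensate fraction

$$n_0\le C\eta^{1/6}.\tag{3}$$

The second concerns the Gibbs state at temperature $T=1/\beta$, with $n$ its limiting density along any sequence $L\to\infty$. The superfluid densities are $n_s^{x,y}=\langle D_{x,y}^2\rangle/(2\beta L^2)$, where $\mathbf D$ is the total displacement of the world lines [10]. We show that if

$$T\ge T_*=Cn\,\eta^{1/6}\ln(3/\eta),\tag{4}$$

then $n_s^x$ and $n_s^y$ vanish as $L\to\infty$. Moreover, the one-body density matrix (OBDM), averaged over small discs, decays exponentially in every direction, uniformly in $L$.

Both proofs need an upper bound on $\mu$. Place particles on a rectangular lattice with spacing $a\le1$ along $X$ and $d=2a(\delta+a^{1/2})^{-1/2}$ along $Y$. Enlarge these spacings by at most a factor of two to fit the box. Confine each particle to a rectangle of size $a/4\times a^{5/4}/4$.

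The kinetic energy and the interaction within a row cost at most $C\varepsilon$ per particle, with $\varepsilon=a^{-5/2}+\delta a^{-3}$. The other rows add at most $C/(ad^2)\le C\varepsilon$. For $\mu$ above an absolute constant, choose $a$ so that this bound on the energy per particle equals $\mu/2$. Either $a^{1/2}\le\delta$ or $a^{1/2}\le C\mu^{-1/5}$. Hence there is a particle number $N_1$ whose ground-state energy satisfies

$$E_{N_1}\le\frac{\mu N_1}{2},\qquad N_1\ge cL^2\nu(\mu^{2/3}),\qquad \nu(t)=\frac{t}{(\delta+t^{-3/10})^{1/6}}.\tag{5}$$

We will invert this through

$$n\ge c\,\nu(t)\quad\Longrightarrow\quad t\le Cn\eta^{1/6},\tag{6}$$

which follows from $t\le Cn(\delta^{1/6}+t^{-1/20})$.

We begin with the condensate. Let $\Psi$ be the ground state of $K$, with $N$ particles. Minimality gives $E_N-E_{N-1}\le\mu$. Together with (5) it also gives $N\ge N_1/2$ for large $\mu$. By (6) we can then choose a length $b\le1$ with

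$$b^{-2}=Cn\eta^{1/6},\qquad \mu\le b^{-3}.$$

This choice also covers bounded $\mu$, since $n\eta^{1/6}\ge1$.

For a configuration $X$ of the other particles, define

$$s(\mathbf r)=\min\{b,\operatorname{dist}(\mathbf r,X)\},\qquad U(\mathbf r)=\sum_{\mathbf r_j\in X}V(\mathbf r-\mathbf r_j).$$

We use a weighted form of the excluded-volume argument of Penrose and Onsager [11], with weight $w=(s/b)^2(1+b^3U)$. The Cauchy-Schwarz inequality gives

$$n_0=\frac1{L^2}\int dX\,\Big|\int d\mathbf r\,\Psi(\mathbf r,X)\Big|^2\le\langle w\rangle\,\sup_X\frac1{L^2}\int\frac{d\mathbf r}{w}.\tag{7}$$

To bound the last factor, take a vertical segment of length $b$ and a distance $\sigma\le b$. Among the particles within $\sigma$ of the segment, select a maximal family whose $y$ coordinates are at least $\sigma$ apart. Let $g_i$ be the vertical distance from member $i$ to an adjacent member, and set $g_i=b$ if there is only one member. Then $\sum_i g_i\le6b$.

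Assign each point of the segment lying within $\sigma$ of $X$ to the vertically nearest member $i$. The point is within $3\sigma$ of that member. It is within $4g_i$ of the adjacent member, at a vertical offset of at least $g_i/2$. Therefore

$$1+b^3U\ge cb^3\left[(y-y_i)^2\sigma^{-5}+g_i^{-3}\right].$$

The integral of $(1+b^3U)^{-1}$ over these points is at most

$$Cb^{-3}\sigma^{5/2}\sum_i g_i^{3/2}\le Cb(\sigma/b)^{5/2}.$$

On the shell $\sigma/2<s\le\sigma$ we have $(b/s)^2\le4(b/\sigma)^2$, so the sum over $\sigma=b,b/2,\dots$ converges. Points farther than $b$ from $X$ have $w\ge1$. The supremum in (7) is thus at most $C$.

It remains to bound $\langle w\rangle$. Let $s_j$ be the value of $s$ for particle $j$. The discs of radius $s_j/2$ around the particles are disjoint, so $\langle s^2\rangle\le C/n$. The identity $\langle s\Psi|H-E_N|s\Psi\rangle=\langle|\nabla s|^2\rangle\le2$ and the inequality $H\ge E_{N-1}+U$ give

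$$\langle s^2U\rangle\le\mu\langle s^2\rangle+2.$$

Consequently $n_0\le C/(nb^2)+Cb$. Both terms are at most $C\eta^{1/6}$, which proves (3).

We now turn to the superfluid response. Without pinning, the center of mass of a finite periodic system diffuses freely at $T=0$ in every phase. We therefore take $L\to\infty$ at fixed $T>0$. Define

$$\zeta=\delta+T^{-1/4},\qquad u=C_1\ln(3/\zeta),\qquad b=(\beta u)^{1/2}.\tag{8}$$

We will prove the claims following (4) under the conditions

$$T\ge T_0,\qquad \mu\le\mu_1=c_1b^{-3}.\tag{9}$$

The absolute constants are fixed in this order: $c_1$ small, $C_1$ large, and $T_0$ large. In particular $b$ and $u^2b$ are as small as needed.

Condition (4) implies (9). The bound $T\ge T_0$ holds if the constant in (4) is large. Suppose that $\mu>\mu_1$, and put $t=T/u$. The pressure $p(\mu)$ is convex, and $p(-T)\le CT^2$ by comparison with the ideal gas. By (5), $p(\mu_1)\ge c\mu_1\nu(t)\ge ct^{5/2}\gg T^2$. Hence

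$$n\ge\frac{p(\mu_1)-p(-T)}{\mu_1+T}\ge c\,\nu(t),$$

and (6) gives $t\le Cn\eta^{1/6}$. Then $T\le t^2\le Cn^2$, so $\zeta\ge c\eta^{7/4}$ and $u\le C\ln(3/\eta)$. The resulting bound on $T=ut$ contradicts (4) when its constant is large enough.

The proof under (9) uses the Feynman-Kac representation of $Z=\operatorname{Tr}e^{-\beta K}$ in terms of world lines $X(\tau)$, $0\le\tau\le\beta$ [12]. Below, $I$ denotes either half of this time interval. We need three estimates.

The first is an imaginary gauge-field bound, in the spirit of Ref. [13]. Let $A$ be a smooth, permutation-covariant vector field on configuration space, piecewise constant in $\tau$. In each sector of fixed $N$,

$$\Big\langle\exp\Big(\int A\circ dX-\int|A|^2d\tau\Big)\Big\rangle\le1,\tag{10}$$

where $\circ$ denotes the Stratonovich integral. Indeed, this weight replaces $K$ by $K+B$, with $B=-(A\cdot\nabla+\nabla\cdot A)$ anti-Hermitian. Since $e^{-tB}$ is unitary, the Trotter formula and Hölder's inequality for Schatten norms give

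$$\|e^{-t(K+B)}\|_{\beta/t}\le\|e^{-tK}\|_{\beta/t}.$$

A second use of Hölder's inequality gives (10). One may first cut off $V$ and then remove the cutoff by monotone convergence. By mollification, (10) also applies to gradients of Lipschitz symmetric functions, with $|A|$ replaced by the Lipschitz constant.

The second estimate expresses the repulsion generated by zero-point motion. For any fixed $X$, with $s$ and $U$ defined as before,

$$\tfrac14(-\nabla^2+U)\ge J(s)\equiv c\,\zeta b^{-3}\left[(b/s)^{5/2}-1\right].\tag{11}$$

To see this, divide the complement of $X$ into Whitney squares, whose side $h$ is comparable to their distance from $X$ and no larger than it. On a square meeting $\{s<b\}$, the nearest particle gives

$$U\ge c\left[\delta h^{-3}+(y-y_0)^2h^{-5}\right].$$

The Poincaré inequality on intervals of length about $h^{5/4}$ shows that $-\partial_y^2+(y-y_0)^2h^{-5}\ge ch^{-5/2}$ with Neumann conditions, for any $y_0$. Thus $-\nabla^2+U\ge c(s^{-5/2}+\delta s^{-3})$ where $s<b$. This implies (11), because $\zeta\le\delta+b^{1/2}$.

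Combined with the packing bound $\sum_j s_j^2\le CL^2$, Eq. (11) shows that $\ln Z=O(L^2)$ at every chemical potential. In particular $\langle N^2\rangle=O(L^4)$.

The third estimate controls the energy in prescribed regions. Take $k$ points more than $300b$ apart. Let $f$ equal one within $110b$ of them and decrease linearly to zero at distance $120b$. Call its support $S$, and put $\chi=\sin(\pi f^2/2)$ and $\bar\chi=\cos(\pi f^2/2)$. Then $|\nabla\chi|^2+|\nabla\bar\chi|^2\le\chi/b^2$.

Let $\mathcal J$ be the second quantization of the isometry $\psi\mapsto(\bar\chi\psi,\chi\psi)$, as in geometric localization [14]. Let $K_0$ describe free bosons in $S$, with kinetic energy $-\nabla^2/2$ and Dirichlet conditions. The IMS localization formula, the inequality $1-\bar\chi_i^2\bar\chi_j^2\ge(\chi_i^2+\chi_j^2)/2$, and (11) give

$$K-R\ge\mathcal J^\dagger(K\otimes1+1\otimes K_0)\mathcal J,$$

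$$R=\sum_j\left\{\chi_j^2\left[\tfrac14U_j+J(s_j)-\mu\right]-\chi_j/b^2\right\}.$$

Comparison with the free heat kernel gives $\ln\operatorname{Tr}e^{-\beta K_0}\le CT|S|\le Cuk$. By the min-max principle, $\operatorname{Tr}e^{-\beta(K-R)}\le Ze^{Cuk}$. The Cauchy-Schwarz inequality for traces then yields

$$\Big\langle\exp\int_I R\,d\tau\Big\rangle\le e^{Cuk}.\tag{12}$$

Here $R$ may first be truncated from above and the truncation then removed.

Two lower bounds on $R$ make (12) useful. The first holds for every configuration:

$$R\ge b^{-3}\Big(\sum_j\chi_j^2-Ck/\zeta\Big).\tag{13}$$

Indeed, the $j$th term of $b^3R-\sum_j\chi_j^2$ is at least $c\zeta\chi_j^2(b/s_j)^{5/2}-C\chi_j$. This can be negative only if $\chi_j\le C(s_j/b)^2/\zeta$. Packing gives $\sum_{\mathbf r_j\in S}(s_j/b)^2\le Ck$, which proves (13).

The second applies when each of the $k$ inner discs contains two particles with $|\Delta y|\ge b$. Every particle in the corresponding component of $S$ then has a vertical offset of at least $b/2$ from one of these two. It contributes at least $cb^{-3}$ to $\sum_j\chi_j^2U_j$. For small $c_1$ and $b$, this outweighs $\mu+b^{-2}$, and so

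$$R\ge ckb^{-3}.\tag{14}$$

We can now list the events that allow long exchange paths. Introduce a square grid of sites $z$ with spacing between $b/20$ and $b/10$. Fix an integer $M=\lceil C_2/\zeta\rceil\ge200$, with $C_2$ large compared with the constant in (13). Let $d_z=\min\{b,\operatorname{dist}(z,X)\}$, and let $N_z$ count the particles within $110b$ of $z$.

To measure the current along one stripe, use coordinates centered at $z$ and let $Q=[-Mb,Mb]^2$. Call a particle *linked* if a chain of particles in $Q$ reaches it, starting within $10b$ of $z$ and taking steps no longer than $20b$. Displace all particles independently by at most $b$, using a smooth probability density. Let $\lambda_i(X)$ be the probability that particle $i$ is then linked.

Choose a smooth function $0\le g\le1$, supported in $|x|\le Mb/2$, with $\int g\,dx\ge Mb/2$. The field $A_z$ whose $i$th component is $g(x_i)\lambda_i(X)\hat{\mathbf x}$ is smooth and permutation covariant. Table I defines four events at each site.

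| Event | Definition on the half-interval $I$ |
|---|---|
| Motion | $d_z$ varies by at least $b/4$ |
| Pair | At every time, two particles within $110b$ of $z$ have $\lvert\Delta y\rvert\ge b$ |
| Crowding | $\int_I N_z\,d\tau\ge\beta M$ |
| Current | $\lvert\int_I A_z\circ dX\rvert\ge Mb/4$ and $\int_I\lvert A_z\rvert^2d\tau\le\beta M^2$ |

*Table I. The four exceptional events at a site $z$.*

For $k$ sites at least $10Mb$ apart, and a fixed event type and half-interval, we claim that

$$P(\text{the event occurs at all }k\text{ sites})\le e^{-cuk}.\tag{15}$$

For pair and crowding events, (14) and (13) give $\int_I R\,d\tau\ge ck/(ub)$. Equation (12) bounds the probability by $\exp\{k[Cu-c/(ub)]\}$, which suffices because $u^2b$ is small.

For current events, the fields $A_z$ act on disjoint sets of particles. Apply (10) on $I$ to $\sum_z\pm bA_z/(8\beta M)$ and sum over the signs. This gives the bound $2^ke^{-uk/64}$.

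For motion events, there must be a level $j\ge0$ and a dyadic subinterval of length $2^{-j}|I|$ on which $d_z$ changes by at least $2^{-j/4}b/100$. Otherwise, summing over levels would bound its oscillation by less than $b/4$. The functions $d_z$ are 1-Lipschitz and depend on disjoint sets of particles. Equation (10) therefore bounds the joint probability of specified increments by a product of Gaussian tails. Summing over levels, intervals and signs gives, per site,

$$\sum_{j\ge0}2^{j+1}e^{-cu2^{j/2}}\le e^{-c'u}.$$

This completes the proof of (15).

Next, tile the system with square boxes of side $\ell\in[Mb,2Mb]$. A box is *bad* if some event occurs at a site within $5\ell$ of it, and *good* otherwise. Suppose $j$ given boxes, more than $20\ell$ apart, are all bad. At least $j/8$ of them share an event type and a half-interval. By (15), the probability is at most

$$8\cdot2^j\left(CM^2e^{-cu}\right)^{\lceil j/8\rceil}.$$

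The bracket is at most $C(3/\zeta)^{2-cC_1}$, which is arbitrarily small for large $C_1$.

A self-avoiding path of $j$ boxes contains at least $cj$ boxes separated in this way. There are at most $8^j$ such paths from a given box, allowing diagonal steps. The usual Peierls counting thus gives

$$P(\text{a path of }j\text{ bad boxes starts at a given box})\le e^{-j}.\tag{16}$$

We now show that good boxes carry no net current. Let $O$ be the set of all points visited by the world lines. Within $4\ell$ of a good box it has two properties:

(i) At every time, each point of $O$ has a particle within distance $b$.

(ii) Any two points of $O$ within $100b$ of each other have $|\Delta y|\le3b$.

Property (i) holds because, without motion events, the truncated distance from any point to $X(\tau)$ varies by less than $b$. If (ii) failed, (i) would produce a pair event. Locally, then, the world lines occupy thin horizontal stripes, separated by corridors that stay empty at all times.

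For a curve with endpoints outside $O$, define its *flux* as its intersection number with the closed world lines. The flux is an integer, it is unchanged by deformations that fix the endpoints, and it vanishes if the curve misses $O$. For $o\in O$, let $\Phi(o)$ be the flux through the vertical segment of half-length $10b$ centered at $o$. We claim that $\Phi(o)=0$ whenever $o$ is within $100b$ of a good box.

Suppose instead that $\Phi(o)\ne0$, and slide the segment horizontally by $b$. By (ii), its endpoints do not meet $O$. The flux is conserved, so the new segment contains a point of $O$. Recentering the segment at that point does not change the flux, again by (ii). Repeating this in both directions gives points $o_k\in O$, $|k|\le M+50$, with horizontal spacing $b$ and $o_0=o$.

Let $\Gamma$ be the polygonal graph through these points. Induction with (ii) shows that $o_k$ and $o_{k'}$ differ in height by at most $3b$ when $|k-k'|\le50$. Now take a point of $O$ within $30b$ of $\Gamma$ and within $(M+2)b$ of $o$ horizontally. It lies within $100b$ of the two vertices that bracket its $x$ coordinate. By (ii), it is within vertical distance $3b$ of $\Gamma$. We say that such a point is *on the stripe*.

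Let $z$ be the site nearest to $o$. Even after displacements of size $b$, a chain defining a linked particle starts on the stripe and cannot leave it. Conversely, (i) provides a particle within $b$ of each $o_k$. These particles link every stripe particle with $|x|\le Mb/2$, using steps shorter than $8b$. On the support of $g$, therefore, $\lambda_i=1$ on the stripe and $\lambda_i=0$ elsewhere, at all times.

World lines can enter or leave this portion of the stripe only through its ends. Integrating the exact form $g(x)\,dx$ over their passages gives

$$\int_0^\beta A_z\circ dX=\Phi(o)\int g\,dx.\tag{17}$$

On one half-interval, the integral has magnitude at least $Mb/4$. This portion of the stripe is covered by at most $M$ discs of radius $110b$ centered at sites. Since none is crowded, $\int_I|A_z|^2d\tau\le\beta M^2$. A current event has therefore occurred, which is a contradiction.

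It follows that every closed curve through good boxes has zero flux. To see this, call a point *free* if it is farther than $3b$ from $O$. Every point of the curve has a free point within $10b$: if it is within $3b$ of $o\in O$, use $o+7b\hat{\mathbf y}$. The curve can thus be deformed into a polygon with free vertices and sides no longer than $21b$.

If a side meets $O$ at $o$, join each of its endpoints vertically to the nearer of the lines $y=y_o\pm10b$. By (ii), these connections and the nearby parts of both lines miss $O$. The flux through that side is then $0$ or $\pm\Phi(o)$, and so it vanishes.

The flux through a curve winding once around the system along $Y$ is $\pm D_x/L$. If $D_x\ne0$, no such curve runs through good boxes. By planar duality, a path of bad boxes then crosses the cylinder $0\le x\le L/2$. The same reasoning applies to $D_y$, and (16) gives

$$P(\mathbf D\ne0)\le C(L/\ell)^2e^{-cL/\ell}.$$

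Equation (10) with a constant field gives $\langle|\mathbf D|^4\rangle\le C\beta^2\langle N^2\rangle=O(L^4)$. By the Cauchy-Schwarz inequality, $n_s^x$ and $n_s^y$ vanish exponentially with $L$.

The same geometry controls the OBDM. Let $a_1$ and $a_2$ annihilate a particle in the normalized uniform orbitals on discs of radius $b$, centered at points a distance $r\ge200\ell$ apart. The path integral for $Z\langle a_1^\dagger a_2\rangle$ has positive weights and contains one open world line joining the discs.

A curve enclosing only the first disc has flux $\pm1$. The deterministic argument above is local and remains valid away from the two ends. Hence the square annulus of radii $20\ell$ and $r/4$ around that disc contains no good circuit, and a path of at least $cr/\ell$ bad boxes must cross it.

It remains to transfer (15) to these open configurations. For an event $E$ on one half-interval, let $G_E$ be the kernel of $e^{-\beta K/2}$ restricted to paths in $E$. Positivity gives $\|G_E\|_2^2\le ZP(E)$. The Cauchy-Schwarz inequality for traces bounds the contribution of $E$ to $\langle a_1^\dagger a_2\rangle$ by

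$$\big\langle(1+a_1^\dagger a_1)(1+a_2^\dagger a_2)\big\rangle^{1/2}P(E)^{1/2}.\tag{18}$$

The prefactor is bounded uniformly in $L$. Indeed, put $F=(1+\sum_j\chi_j^2)^{1/2}$, with $\chi$ centered on one of the discs, so that $1+a_i^\dagger a_i\le F^2$. The time average of $F^2$ over $I$ has bounded moments by (12) and (13). Since $|\nabla F|\le C/b$, the increments of $F$ have Gaussian tails by (10). Together these facts bound $\langle F^4\rangle$.

The square root in (18) only changes the constant $c$ in (15). The Peierls counting therefore applies again and gives

$$\langle a_1^\dagger a_2\rangle\le C'e^{-cr/\ell},\tag{19}$$

with $C'$ independent of $L$ and $r$. This completes the proof of the second result.

In summary, we have bounded the condensate fraction of planar tilted dipoles by $C\eta^{1/6}$. We have also proved that they have neither superfluidity nor algebraic off-diagonal order above $Cn\eta^{1/6}\ln(3/\eta)$. Along any route to high density and the collapse angle, $n_0\to0$ and $T_c/n\to0$, whereas the sum rule only bounds $T_c/n$ by a constant. The superfluid density vanishes along the stripes as well as across them, which supports the picture of independent chains proposed in Ref. [6] for $T\ge T_*$.

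Two questions remain open. Our constants are not optimized, so the bounds do not decide between Refs. [4,5] and Ref. [6] at the simulated densities. Nor have we proved that $n_0$ is exactly zero, or excluded superfluidity below $T_*$. Any supersolid surviving deep in the stripe region must, however, have a vanishing condensate fraction and a transition temperature that is a vanishing fraction of the degeneracy temperature.

---

[1] M. Boninsegni and N. V. Prokof'ev, Rev. Mod. Phys. **84**, 759 (2012).

[2] *Observation of a supersolid stripe state in two-dimensional dipolar gases*, arXiv:2512.13280.

[3] A. Macia, D. Hufnagl, F. Mazzanti, J. Boronat and R. E. Zillich, Phys. Rev. Lett. **109**, 235307 (2012); A. Macia, J. Boronat and F. Mazzanti, Phys. Rev. A **90**, 061601(R) (2014).

[4] R. Bombin, J. Boronat and F. Mazzanti, Phys. Rev. Lett. **119**, 250402 (2017).

[5] R. Bombín, F. Mazzanti and J. Boronat, Phys. Rev. A **100**, 063614 (2019).

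[6] F. Cinti and M. Boninsegni, J. Low Temp. Phys. **196**, 413 (2019); arXiv:2003.09678.

[7] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[8] For bounds of this type see T. Hazra, N. Verma and M. Randeria, Phys. Rev. X **9**, 031049 (2019).

[9] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[10] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[11] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[12] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, 1971).

[13] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[14] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).
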